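\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Z}{\mathscr{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short construction of semi-periodic solutions of the plasma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartolucci, Jevnikar, Wei and Wu proved that the strip solution of $-\Delta u=u_+^p$ in the plane bifurcates, for every $p>1$, into periodic solutions of infinite $p$-mass and infinite Morse index.
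We give a short proof of their theorem, with the same expansion in the same norm, which also covers its version in higher dimensions.
We truncate the nonlinearity and solve for the source term, a continuous function on a compact set.
The truncation is then removed by the monotonicity of the periodic mean.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$. This note concerns entire solutions of the plasma equation
\begin{equation}\label{eq:plasma}
 -\Delta u=u_+^p\quad\text{in }\R^2 .
\end{equation}
The set $\{u>0\}$ is the plasma region of $u$, and $\int u_+^p$ is its $p$-mass.
The Morse index of $u$ is the supremum of $\dim S$ over the subspaces $S\subset C_c^1$ on which
\[
 Q_u(\xi)=\int\bigl(|\nabla\xi|^2-pu_+^{p-1}\xi^2\bigr)
\]
is negative definite.
Nonconstant solutions of finite $p$-mass are radial about a point~\cite[Proposition~2.2]{BJWW25}.
The simplest solution of infinite $p$-mass is the strip profile $W_1(x)$, defined by
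\[
 -W_1''=(W_1)_+^p,\qquad W_1(0)=1,\qquad W_1'(0)=0 .
\]

Dancer~\cite{Dancer} showed that a decaying solution of a semilinear equation, regarded as a function of one more variable, can bifurcate into solutions periodic in that variable.
See~\cite{LW} for related solutions with several additional variables, and~\cite{BK} for the one-phase free boundary problem.
The profile $W_1$ does not decay, and the corresponding result for~\eqref{eq:plasma} was obtained recently by Bartolucci, Jevnikar, Wei and Wu~\cite{BJWW26}.

To state it, let $-\omega_0^2<0$ be the lowest eigenvalue of $-\partial_x^2-p(W_1)_+^{p-1}$, and let $\psi_0>0$ be its $L^2$-normalized eigenfunction.
The space $\X$ is defined in~\eqref{eq:X}.
Its elements $v(x,t)$ are even in $x$ and $t$ and have period $2\pi$ in $t$.
Their mean in $t$ vanishes at $x=0$, and the rest decays exponentially in $x$.

\begin{theorem}[{\cite[Theorem~3 and Remark~1.1]{BJWW26}}]\label{thm:main}
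Let $p>1$.
There are $\epsilon>0$ and a continuous curve $s\mapsto(\omega(s),v_s)\in(0,\infty)\times\X$, $|s|<\epsilon$, with $\omega(0)=\omega_0$ and
\[
 \|v_s-s\psi_0(x)\cos t\|_{\X}\le C|s|^{\min\{p,2\}},
\]
such that $u_s(x,y)=W_1(x)+v_s(x,\omega(s)y)$ solves~\eqref{eq:plasma} classically.
The functions $(u_s)_+$ are bounded by one constant and vanish outside one strip.
If $s\ne0$, then $u_s$ is not a function of a single linear coordinate, and it has infinite $p$-mass and infinite Morse index.
The curve is $C^1$ when $p>2$.
\end{theorem}

The proof in~\cite{BJWW26} carries out the bifurcation on the whole cylinder.
It requires a solvability theory and an expansion at infinity for the mean, weighted heat kernel estimates for the other modes, the decay of $\psi_0$, and the kernel and range of the linearized operator.
The expansion at infinity is then used to control the nonlinear term.

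Here we cut off the nonlinearity outside a compact set $K$ and take the source term as the unknown.
The equation is then posed in $C(K)$ and its linearization is the identity minus a compact operator, so only injectivity has to be checked.
Since the truncated source is nonnegative, the mean of the solution is nonincreasing in $|x|$.
This makes the solution negative outside $K$ and removes the cutoff, with no expansion at infinity.
The weights are handled by one application of the Lax--Milgram lemma, which also gives the decay of the bifurcating mode.

We keep from~\cite{BJWW26} the ansatz, the symmetry class and the normalization of the mean at the origin.
As there, we divide by the amplitude, following Crandall and Rabinowitz~\cite{CR}.
Using the source as the unknown is classical for the plasma problem in bounded domains~\cite{BB}, and conjugation by an exponential weight is the method of Agmon~\cite{Agmon}.
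No result of~\cite{BJWW26} is used in the proof.

The argument does not depend on the dimension, so we prove the more general Theorem~\ref{thm:semi}, which is~\cite[Theorem~4.1]{BJWW26}.
Subsections~\ref{subsec:ground} and~\ref{subsec:green} contain the linear preliminaries, the branch is found in Subsection~\ref{subsec:bif}, and the cutoff is removed in Subsection~\ref{subsec:region}.

\section{Semi-periodic solutions}

Let $(x,y)\in\R^k\times\R^l$, with $k,l\ge1$ and $n=k+l$.
Let $p>1$, and if $k\ge3$ suppose that $p<(k+2)/(k-2)$.
Write $g(\tau)=\tau_+^p$, let $U$ be the radial solution of $-\Delta_xU=g(U)$ in $\R^k$ with $U(0)=1$, and put
\[
 V=g'(U),\qquad A=-\Delta_x-V .
\]
We denote by $-\mu_0=-\omega_0^2$ the lowest eigenvalue of $A$ and by $\psi_0>0$ its normalized eigenfunction; see Subsection~\ref{subsec:ground}.

Let $\Omega=\R^k\times\T^l$, where $\T=\R/2\pi\mathbb Z$.
A function $v(x,t)$ is \emph{symmetric} if it is radial in $x$ and unchanged by permutations and sign changes of $t_1,\dots,t_l$.
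Its mean over $\T^l$ is written $\bar v(x)$.
Fix any $q>n$ and $0<\sigma<\omega_0$.
The norm of $L^r_\sigma$ is $\|e^{\sigma|x|}f\|_{L^r}$, and $W^{2,r}_\sigma$ consists of the functions whose derivatives up to order two lie in $L^r_\sigma$.
Then $\X$ is the space of symmetric $v\in W^{2,q}_{\mathrm{loc}}(\Omega)$ such that
\begin{equation}\label{eq:X}
 \bar v(0)=0,\qquad
 \|v\|_{\X}:=\|A\bar v\|_{L^q_\sigma(\R^k)}+\|v-\bar v\|_{W^{2,q}_\sigma(\Omega)}<\infty .
\end{equation}
This is the space of~\cite{BJWW26}, where the weight is smoothed near $x=0$ and the norm is equivalent.
Finally, set
\[
 \Phi(x,t)=\psi_0(x)\sum_{j=1}^l\cos t_j,\qquad \alpha=\min\{p-1,1\}.
\]

\begin{thm}\label{thm:semi}
There are $\epsilon>0$ and a continuous curve $s\mapsto(\omega(s),v_s)\in(0,\infty)\times\X$, $|s|<\epsilon$, of class $C^1$ if $p>2$, such that
\begin{equation}\label{eq:expansion}
 |\omega(s)-\omega_0|\le C|s|^\alpha,\qquad \|v_s-s\Phi\|_{\X}\le C|s|^{1+\alpha},
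\end{equation}
and $u_s(x,y)=U(x)+v_s(x,\omega(s)y)$ is a classical solution of $-\Delta u=u_+^p$ in $\R^n$.
We have $u_s\le2$, and $u_s<0$ for $|x|\ge R$, with $R$ independent of $s$.
If $s\ne0$, then $u_s$ is not translation invariant in any direction, and its $p$-mass and Morse index on $\R^n$ are infinite.
\end{thm}

Theorem~\ref{thm:main} is the case $k=l=1$, in which $U=W_1$.

\subsection{The transverse ground state}\label{subsec:ground}

We recall the standard facts behind the notation above.
Since $r^{k-1}U'(r)=-\int_0^r\tau^{k-1}g(U)\dd\tau$, the profile $U$ is strictly decreasing in $r=|x|$.
It changes sign.
For $k\le2$ this follows from $U'\le-cr^{1-k}$ on $[1,\infty)$.
For $k\ge3$ it holds because $-\Delta U=U^p$ has no positive entire solution when $1<p<(k+2)/(k-2)$~\cite{GS}.
Fix $R$ with $U(R)<0$.
Then $0\le V\le p$, and $V$ is continuous and supported in the ball $B_R\subset\R^k$.

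The equation for $U$ gives
\[
 \int_{\R^k}\bigl(|\nabla U_+|^2-VU_+^2\bigr)=(1-p)\int_{\R^k}U_+^{p+1}<0,
\]
so the Rayleigh quotient of $A$ has a negative infimum $-\mu_0$.
For a bounded potential of compact support, a negative infimum is attained by a positive function, unique up to a constant factor~\cite[Theorems~11.5 and~11.8]{LL}.
This function is $\psi_0$.
It is radial by uniqueness and continuous by elliptic regularity, and
\begin{equation}\label{eq:ground}
 \int_{\R^k}\bigl(|\nabla\zeta|^2-V\zeta^2+\mu_0\zeta^2\bigr)\ge0
 \quad\text{for }\zeta\in H^1(\R^k),\text{ with equality only if }\zeta\in\R\psi_0 .
\end{equation}
In the periodic variables we use Wirtinger's inequality,
\begin{equation}\label{eq:wirtinger}
 \int_{\T^l}\bigl(|\nabla c|^2-c^2\bigr)\ge0\quad\text{for }c\in H^1(\T^l)\text{ of zero mean},
\end{equation}
in which equality holds only for linear combinations of the $\cos t_j$ and $\sin t_j$.

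\subsection{The Green operator on the cylinder}\label{subsec:green}

In the variables $(x,t)=(x,\omega y)$ the operator $-\Delta$ becomes
\[
 \Lambda_\mu=-\Delta_x-\mu\Delta_t,\qquad \mu=\omega^2 .
\]
Let $\W$ and $\Z$ be the Banach spaces of symmetric functions of zero mean in $W^{2,2}_\sigma\cap W^{2,q}_\sigma(\Omega)$ and in $L^2_\sigma\cap L^q_\sigma(\Omega)$, respectively.
Then $\W\subset\X$ continuously, and $\W\subset W^{1,\infty}(\Omega)\cap C^1(\Omega)$ by Morrey's inequality, since $q>n$.

\begin{lemma}\label{lemma:iso}
For $\mu>\sigma^2$ the map $\Lambda_\mu\colon\W\to\Z$ is an isomorphism.
For $f\in\Z$, the equation $\Lambda_\mu w=f$ has no solution of zero mean in $H^1(\Omega)$ other than $\Lambda_\mu^{-1}f$.
\end{lemma}

\begin{proof}
Uniqueness follows by testing the equation for the difference of two solutions with that difference.
For existence, put $m=e^{\sigma|x|}$ and consider the bounded bilinear form
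\[
 \mathcal B(z,\zeta)=\int_\Omega\bigl(\nabla_x(z/m)\cdot\nabla_x(m\zeta)+\mu\nabla_tz\cdot\nabla_t\zeta\bigr)
\]
on $H^1(\Omega)$.
It is coercive on functions of zero mean, because by~\eqref{eq:wirtinger}
\[
 \mathcal B(z,z)=\int_\Omega\bigl(|\nabla_xz|^2-\sigma^2z^2+\mu|\nabla_tz|^2\bigr)
 \ge\int_\Omega\bigl(|\nabla_xz|^2+(\mu-\sigma^2)|\nabla_tz|^2\bigr).
\]
The Lax--Milgram lemma gives $z$ of zero mean with $\mathcal B(z,\zeta)=\int_\Omega mf\zeta$ for all $\zeta$ of zero mean.
Both sides vanish when $\zeta$ is independent of $t$, so the identity holds for all $\zeta\in H^1(\Omega)$.
Hence $w=z/m$ solves $\Lambda_\mu w=f$ and $\|w\|_{L^2_\sigma}\le C\|f\|_{L^2_\sigma}$.
By uniqueness, $w$ is symmetric.

For $a\in\mathbb Z^k$ let $D_a=(a+(-1,1)^k)\times\T^l$ and $D_a'=(a+(-2,2)^k)\times\T^l$.
For $r\in\{2,q\}$ we have the interior estimate
\[
 \|w\|_{W^{2,r}(D_a)}\le C\bigl(\|f\|_{L^r(D_a')}+\|w\|_{L^2(D_a')}\bigr),
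\]
with $C$ independent of $a$.
(After rescaling $t$, the function $w$ is locally a Newtonian potential, bounded in $W^{2,r}$ by~\cite[Theorem~9.9]{GT}, plus a harmonic function.)
Multiply by $m(a)$ and take the $\ell^r$ norm in $a$.
Since $\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^2}$, the result is
$\|w\|_{W^{2,r}_\sigma}\le C(\|f\|_{L^r_\sigma}+\|w\|_{L^2_\sigma})\le C\|f\|_{\Z}$.
\end{proof}

Let $K=\overline{B_R}\times\T^l$, and let $E$ be the space of symmetric continuous functions on $K$, with the supremum norm.
Elements of $E$ are extended by zero to $\Omega$.
For $f\in E$ and $\mu>\sigma^2$ define
\begin{equation}\label{eq:green}
 G_\mu f=Tf+\Lambda_\mu^{-1}(f-\bar f),\qquad
 (Tf)(x)=-\int_0^{|x|}r^{1-k}\int_0^r\tau^{k-1}\bar f(\tau)\dd\tau\dd r .
\end{equation}
The first term is the mean of $G_\mu f$.

\begin{lemma}\label{lemma:green}
We have $\Lambda_\mu G_\mu f=f$ in $\Omega$.
The map $\mu\mapsto G_\mu$ is smooth in operator norm, both from $E$ to $\X$ and from $E$ to $C^1(K)$.
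For $f_0=V\Phi\in E$,
\begin{equation}\label{eq:base}
 G_{\mu_0}f_0=\Phi\in\W,\qquad
 \partial_\mu G_\mu f_0\big|_{\mu=\mu_0}=-\Lambda_{\mu_0}^{-1}\Phi .
\end{equation}
\end{lemma}

\begin{proof}
The radial derivatives of $Tf$ satisfy
\begin{equation}\label{eq:T}
 |(Tf)'(r)|\le r\sup_{B_r}|\bar f|,\qquad (Tf)''=-\bar f-\tfrac{k-1}{r}(Tf)' .
\end{equation}
Thus $\nabla Tf$ is Lipschitz and $-\Delta_xTf=\bar f$.
Moreover $Tf(0)=0$, and $ATf=\bar f-VTf$ is bounded by $C\|f\|_E$ and vanishes outside $\overline{B_R}$.
So $T$ is bounded from $E$ to $\X$ and to $C^1(K)$.

The map $f\mapsto f-\bar f$ is bounded from $E$ to $\Z$.
The isomorphism $\Lambda_\mu$ is affine in $\mu$, so its inverse is smooth in $\mu$, with derivative $\Lambda_\mu^{-1}\Delta_t\Lambda_\mu^{-1}$.
Finally, $\Phi\in H^1(\Omega)$ has zero mean and $\Lambda_{\mu_0}\Phi=V\Phi$.
The uniqueness in Lemma~\ref{lemma:iso} gives the first identity in~\eqref{eq:base}, and the second follows from $\Delta_t\Phi=-\Phi$.
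\end{proof}

\subsection{Bifurcation on a compact set}\label{subsec:bif}

We look for a perturbation $v=sG_\mu f$ such that
\begin{equation}\label{eq:source}
 sf=g(U+sG_\mu f)-g(U)\quad\text{on }K .
\end{equation}
To divide by $s$, define $F\colon\R\times E\to E$ by
\[
 F(s,h)=h\int_0^1g'(U+\theta sh)\dd\theta ,
\]
so that $sF(s,h)=g(U+sh)-g(U)$ and $F(0,h)=Vh$.
The derivative $D_hF(s,h)$ is multiplication by $g'(U+sh)$.
Since $g'$ is $\alpha$-H\"older continuous on bounded intervals, $F$ and $D_hF$ are continuous and
\begin{equation}\label{eq:holder}
 \|F(s,\Phi)-f_0\|_E\le C|s|^\alpha\qquad(|s|\le1).
\end{equation}
If $p>2$, then $g'\in C^1$ and hence $F\in C^1$.

\begin{prop}\label{prop:branch}
For small $|s|$, equation~\eqref{eq:source} has a solution $(f_s,\mu_s)\in E\times(\sigma^2,\infty)$ which is continuous in $s$, is $C^1$ in $s$ if $p>2$, and satisfies
\begin{equation}\label{eq:rate}
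 \|f_s-f_0\|_E+|\mu_s-\mu_0|\le C|s|^\alpha .
\end{equation}
\end{prop}

\begin{proof}
Let $o=(0,0)\in K$, and note that $f_0(o)=pl\psi_0(0)>0$.
For $Z=(f,\mu)$ put
\[
 \mathcal F(s,Z)=\bigl(f-F(s,G_\mu f),\ f(o)-f_0(o)\bigr)\in E\times\R .
\]
Zeros of $\mathcal F$ solve~\eqref{eq:source}, and $\mathcal F$ and $D_Z\mathcal F$ are continuous.
By~\eqref{eq:base}, $\mathcal F$ vanishes at $s=0$, $Z_0=(f_0,\mu_0)$, and its derivative in $Z$ there is
\[
 \mathcal D(\varphi,b)=\bigl(\varphi-V\eta,\ \varphi(o)\bigr),\qquad
 \eta=G_{\mu_0}\varphi-b\Lambda_{\mu_0}^{-1}\Phi .
\]
The map $(\varphi,b)\mapsto\eta$ is bounded into $C^1(K)$.
By the Arzel\`a--Ascoli theorem, $\mathcal D$ is the identity of $E\times\R$ minus a compact operator, so it is invertible as soon as it is injective.

Suppose that $\mathcal D(\varphi,b)=0$.
Then $\varphi=V\eta$ on all of $\Omega$, and taking means gives $\bar\varphi=VT\varphi$.
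By~\eqref{eq:T}, the function $M(r)=\sup_{B_r}|\bar\varphi|$ satisfies $M(r)\le p\int_0^r\tau M(\tau)\dd\tau$, so $\bar\varphi=0$ by Gr\"onwall's inequality.
Hence $\eta\in\W$ and
\[
 (\Lambda_{\mu_0}-V)\eta=-b\Phi .
\]
Testing with $\Phi$, which is annihilated by $\Lambda_{\mu_0}-V$, gives $b=0$.
Testing with $\eta$ then gives
\[
 \int_\Omega\bigl(|\nabla_x\eta|^2-V\eta^2+\mu_0\eta^2\bigr)
 +\mu_0\int_\Omega\bigl(|\nabla_t\eta|^2-\eta^2\bigr)=0 .
\]
Both integrals are nonnegative by~\eqref{eq:ground} and~\eqref{eq:wirtinger}, so both vanish.
The equality cases and the symmetry of $\eta$ force $\eta=c\Phi$ for a constant $c$.
Then $\varphi=cf_0$, and $\varphi(o)=0$ gives $\varphi=0$.

Thus $\mathcal D$ is invertible.
For small $|s|$, the map $Z\mapsto Z-\mathcal D^{-1}\mathcal F(s,Z)$ has Lipschitz constant at most $1/2$ on a fixed closed ball about $Z_0$, and by~\eqref{eq:holder} it moves $Z_0$ by at most $C|s|^\alpha$.
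It therefore has a unique fixed point in this ball, which is continuous in $s$ and satisfies~\eqref{eq:rate}.
If $p>2$, then $\mathcal F\in C^1$, and the fixed point is $C^1$ by the implicit function theorem.
\end{proof}

\subsection{The plasma region, the $p$-mass and the Morse index}\label{subsec:region}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Throughout, $|s|$ is small.
Set $\omega(s)=\sqrt{\mu_s}$ and $v_s=sG_{\mu_s}f_s$.
By Lemma~\ref{lemma:green} and Proposition~\ref{prop:branch}, this curve has the stated regularity and satisfies~\eqref{eq:expansion}, and also
\begin{equation}\label{eq:uniform}
 \sup_K|v_s-s\Phi|\le C|s|^{1+\alpha},\qquad \sup_\Omega|v_s-\bar v_s|\le C|s| .
\end{equation}

We first remove the cutoff.
By~\eqref{eq:source}, and because $g(U)=0$ outside $K$, the function $w=U+v_s$ satisfies
\[
 \Lambda_{\mu_s}w=g(U)+sf_s=\mathbf 1_K\,g(w)\ge0\quad\text{in }\Omega .
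\]
Its mean therefore has
\[
 r^{k-1}\bar w'(r)=-\int_0^r\tau^{k-1}\bigl(g(U)+s\bar f_s\bigr)\dd\tau\le0 .
\]
With~\eqref{eq:uniform} we conclude that, for $|x|\ge R$,
\[
 w(x,t)\le\bar w(R)+C|s|\le U(R)+C'|s|<0 .
\]
So $\mathbf 1_K\,g(w)=g(w)$, and $u_s(x,y)=w(x,\omega(s)y)$ solves $-\Delta u_s=g(u_s)$ in $\R^n$.
As $u_s\in W^{2,q}_{\mathrm{loc}}\subset C^1$, the right-hand side is $C^1$ and the solution is classical.
We have shown that $u_s<0$ for $|x|\ge R$, and $u_s\le2$ follows from~\eqref{eq:uniform}.

On the axis $x=0$, uniformly in $y$,
\begin{equation}\label{eq:axis}
 u_s(0,y)=1+s\psi_0(0)\sum_{j=1}^l\cos(\omega(s)y_j)+O(|s|^{1+\alpha}).
\end{equation}
In particular $(u_s)_+$ is periodic in $y$ and not identically zero, so the $p$-mass is infinite.
Suppose that $s\ne0$ and that $u_s$ is invariant along $(a,b)\in\R^k\times\R^l$.
Then $u_s(\tau a,\tau b)=u_s(0,0)>0$ for all $\tau\in\R$, which forces $a=0$.
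If some $b_j\ne0$, we take $\tau=\pi/(\omega(s)b_j)$ and obtain from~\eqref{eq:axis} the contradiction
\[
 |u_s(0,0)-u_s(0,\tau b)|\ge2\psi_0(0)|s|-C|s|^{1+\alpha}>0 .
\]

For the index, choose $\zeta\in C_c^\infty(\R^k)$ with $\int(|\nabla\zeta|^2-V\zeta^2)<0$, and a nonzero $\chi\in C_c^\infty(\R^l)$.
For $\xi(x,y)=\zeta(x)\chi(y/L)$ and a large fixed $L$,
\[
 L^{-l}Q_U(\xi)=\int_{\R^k}\bigl(|\nabla\zeta|^2-V\zeta^2\bigr)\int_{\R^l}\chi^2
 +L^{-2}\int_{\R^k}\zeta^2\int_{\R^l}|\nabla\chi|^2<0 .
\]
Since $g'(u_s)\to V$ uniformly as $s\to0$, we still have $Q_{u_s}(\xi)<0$ for small $|s|$.
This value is unchanged when $\xi$ is translated by a period of $u_s$, and infinitely many such translates have disjoint supports.
The form $Q_{u_s}$ is negative definite on their span.
\end{proof}

\begin{rmk}
By the uniqueness in Lemma~\ref{lemma:iso}, the function $G_\mu f$ does not depend on $q$ or $\sigma$, and so neither does the map $\mathcal F$.
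Near $s=0$, a single branch therefore satisfies Theorem~\ref{thm:semi} for all $q>n$ and $\sigma\in(0,\omega_0)$, and only $\epsilon$ and $C$ depend on these parameters.
\end{rmk}

\end{document}
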